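# Learning Against Nature with General Ambiguity: Chains, Anchors and the Value of Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker sees $n$ i.i.d. signals from an unknown experiment and chooses beliefs to minimize worst-case regret. Che, Li and Luo (2026) solve the large-sample game for symmetric binary signals and argue that its $1/\sqrt n$ scaling is general. We show that the outcome is governed by *chains*: sequences of feasible experiments in which the state-1 signal distribution of each is the state-0 distribution of the next. For every full-support ambiguity set, data are asymptotically worthless if and only if there are arbitrarily long approximate chains. Under a regularity condition, the value of data is asymptotic to an explicit constant over $N^2$, where $N$ counts the links of the longest chain of experiments strong enough to reveal the state. If one knows only that $k$ signals satisfy the monotone likelihood ratio property, minimax mean-squared regret under a uniform prior is
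$$\frac14-\frac{(2+o(1))\log n}{(k-1)^2n}.$$
Nature then uses experiments of strength $\sqrt{8\log n/n}$, and robust beliefs converge to the prior. When an anchoring condition rules out long chains, we identify the Gaussian limit game for any finite number of states.

## 1 Introduction

People often know which way their evidence points without knowing how it was generated. A reader of product reviews knows that five stars are better news than four. She knows neither how accurate the reviewers are nor how generous. How much can she safely learn from many reviews?

Che, Li and Luo (2026), henceforth CLL, pose this question as a game. Nature picks an experiment from an ambiguity set. A decision-maker (DM) sees $n$ signals and reports a belief, which is compared with that of an Oracle who knows the experiment. For symmetric binary signals and mean-squared error (MSE), CLL find that Nature's precision shrinks at rate $1/\sqrt n$, that the game has a Gaussian limit, and that the DM learns the state under any fixed informative experiment. They argue that the rate extends to other signals and scoring rules under an ordering condition. They leave other forms of ambiguity, and non-binary states, open.

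This paper identifies the feature of the ambiguity set that decides what can be learned. A distribution of ratings may describe a good product with strict reviewers or a bad product with lenient ones. The good product's ratings under the lenient reviewers may in turn describe a bad product with still more lenient ones. We call such a sequence a chain. Along a chain the Oracle learns the state, while the DM learns it only at the two ends.

We first solve the most familiar case, in which the DM knows only that higher signals are better news. All three of CLL's findings change. Nature's scale is $\sqrt{\log n/n}$, regret converges to that of ignoring the data, and robust beliefs converge to the prior (Theorem 1).

We then show that chains are the only reason data can be worthless (Theorem 2). Our main result, the chain law, expresses minimax regret through the longest chain, with an exact constant (Theorem 3). When the ambiguity set is defined by an order, the law depends on a single length in the Fisher metric (Theorem 4).

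Finally, we give a condition, anchoring, under which a Gaussian limit survives, and we identify that limit for any finite state space (Theorem 5). With binary signals, these results determine the limiting regret for every convex full-support ambiguity set.

## 2 Model

### 2.1 Primitives

The state is $\theta\in\{0,1\}$, with prior $\mu=\Pr(\theta=1)\in(0,1)$. Signals lie in $S=\{1,\dots,k\}$, where $k\ge2$. An experiment is a pair $\boldsymbol\pi=(\pi_0,\pi_1)$ of signal distributions; a plain $\pi$ is the circle constant. The ambiguity set $\Pi$ is a nonempty compact set of experiments. It has *full support* if every distribution in it does.

The DM observes $n$ independent draws from $\pi_\theta$, with empirical distribution $\hat p$, and reports a belief $a(\hat p)\in[0,1]$. We use the Fisher distance
$$d(p,q)=2\arccos\sum_s\sqrt{p(s)q(s)}.$$
On compact sets of full-support distributions it is equivalent to the Euclidean distance $\|p-q\|$. The *strength* of an experiment is $|\boldsymbol\pi|=d(\pi_0,\pi_1)$. An experiment of strength zero is *uninformative*.

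### 2.2 Payoff and Regret

Let $G$ be continuous on $[0,1]$, with $G''$ continuous and positive on $(0,1)$. Normalize $G(0)=G(1)=0$ and put $H=-G$. We assume $H(q)\le C\sqrt{q(1-q)}$, which holds for MSE and for the logarithmic score. Let
$$B_G(q\|a)=G(q)-G(a)-(q-a)G'(a),$$
and let $\ell_\theta(a)=B_G(\theta\|a)$ be the loss in state $\theta$, extended to $a\in\{0,1\}$ by limits. Then
$$q\ell_1(a)+(1-q)\ell_0(a)=H(q)+B_G(q\|a).\tag{1}$$

For a mixed strategy $\sigma$ of Nature, let $J_n(\sigma)$ be the expected loss of the Bayesian posterior under $\sigma$. The Oracle's loss $J_n(\boldsymbol\pi)$ is the case of a point mass. Regret is
$$R_n(a,\boldsymbol\pi)=\mu\,\mathbb E_{\pi_1}\ell_1(a)+(1-\mu)\,\mathbb E_{\pi_0}\ell_0(a)-J_n(\boldsymbol\pi),$$
which by (1) is CLL's expected Bregman divergence. Since $\ell_1$ is a convex function of $\ell_0$, the minimax theorem (Sion, 1958) gives
$$V_n:=\inf_a\sup_{\boldsymbol\pi\in\Pi}R_n(a,\boldsymbol\pi)=\max_\sigma\Phi_n(\sigma),\qquad \Phi_n(\sigma):=J_n(\sigma)-\int J_n(\boldsymbol\pi)\,d\sigma .$$
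An *equilibrium strategy* of Nature is a maximizer $\sigma_n$. By Carathéodory's theorem, some maximizer has finite support.

Reporting the prior guarantees regret at most $\bar V=H(\mu)$. We call $W_n=\bar V-V_n\ge0$ the *value of the data*. Put
$$\kappa=2\mu^2(1-\mu)^2G''(\mu).$$
For MSE with a uniform prior, $\bar V=\kappa=1/4$.

### 2.3 Chains

A *chain with $N$ links* is a sequence $p^0,\dots,p^N$ with $(p^{j-1},p^j)\in\Pi$ for each $j$. Repetitions are allowed. Let $N(\delta)$ be the supremum of the number of links over chains whose links all have strength at least $\delta$.

Suppose Nature picks a link, the DM is shown the position of the true signal distribution, and the Oracle is shown the state. This game has value
$$v_N=\inf_{a_0,\dots,a_N\in(0,1)}\ \max_{1\le j\le N}\big[\mu\ell_1(a_j)+(1-\mu)\ell_0(a_{j-1})\big].$$
We have $v_1=0$, and Lemmas 2 and 3 show that $\bar V-v_N\sim\kappa\pi^2/N^2$. Put $v_\infty=\bar V$. With a uniform prior, $v_2=1/8$ for MSE, and $v_N=\log\big(2\cos\frac{\pi}{N+2}\big)$ for the logarithmic score.

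## 3 Special Case: Monotone Likelihood Ratios

Suppose the DM knows only that higher signals are better news, in the sense of Milgrom (1981). Thus $\Pi$ is the closure of the set of full-support experiments for which $\pi_1(s)/\pi_0(s)$ is nondecreasing. Write $\delta_n^*=\sqrt{8\log n/n}$.

**Theorem 1.** *For this ambiguity set:*

1. *The value of the data satisfies*
$$W_n\sim\frac{8\kappa}{(k-1)^2}\,\frac{\log n}{n}.$$
2. *Under any equilibrium strategies $\sigma_n$, $|\boldsymbol\pi|/\delta_n^*\to1$ in probability.*
3. *If rules $a_n$ have worst-case regret at most $\bar V+o(1)$, then $a_n\to\mu$ in probability under every fixed full-support signal distribution.*

*Proof.* See Appendix A.2.

Part 3 covers every asymptotically minimax rule. It reverses the robust law of large numbers of CLL: a DM who wants to do no worse than ignoring the data must, in the limit, ignore them.

Symmetry is therefore a substantive restriction, even with a uniform prior. Take MSE and binary signals, and identify a distribution with the probability of the high signal. If $\pi_0=1-\pi_1\le1/2$, then reporting $3/4$, $1/2$ or $1/4$ according to the majority keeps regret at most $1/16$. If we know only $\pi_0\le1/2\le\pi_1$, there is a two-link chain, and limiting regret is at least $1/8$. If we know only $\pi_0\le\pi_1$, it is $1/4$.

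**Proof sketch.** Nature moves mass from signal 1 to signal 2, then from 2 to 3, and so on. This path has length $(k-1)\pi$, and she cuts it into $N$ links of strength $\delta$. The ends of the chain give the DM a gain of about $\kappa\pi^2/N^2$. The Oracle loses about $e^{-n\delta^2/8}$. The weakest links for which the second term is negligible have $\delta\approx\delta_n^*$.

The DM replies with the statistic $\sum_j\arcsin(2U_j-1)$, where $U_j$ is the share of signals above $j$. It rises along every feasible experiment by at least that experiment's strength, and its range is exactly $(k-1)\pi$. She moves her belief in proportion to a tangent function of this statistic, which equalizes her gain across locations. A correction is needed near the boundary of the simplex.

## 4 General Case: Arbitrary Ambiguity Sets

### 4.1 When Are Data Worthless?

Nature does not need consecutive links to meet exactly. It is enough that the DM cannot see the gaps.

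**Theorem 2.** *Let $\Pi$ have full support. Along any sequence of sample sizes $n\to\infty$, $W_n\to0$ if and only if the following holds. For every $N$ and $\varepsilon>0$, and all large $n$ in the sequence, there are $\boldsymbol\pi^1,\dots,\boldsymbol\pi^N\in\Pi$ with*
$$|\boldsymbol\pi^j|\ge\frac1{\varepsilon\sqrt n}\quad(j\le N),\qquad d(\pi_1^j,\pi_0^{j+1})\le\frac{\varepsilon}{\sqrt n}\quad(j<N).$$

*Proof.* See Appendix A.3.

The criterion involves neither the prior nor the scoring rule. Necessity is the harder direction, since two mixtures can be close without their components being visibly matched.

### 4.2 Main Result: The Chain Law

A *$\delta$-clock* is a function $T:\Delta(S)\to\mathbb R$ such that $T(\pi_1)-T(\pi_0)\ge1$ whenever $\boldsymbol\pi\in\Pi$ has strength at least $\delta$. Its range, $\sup T-\inf T$, is at least $N(\delta)$. The number of such links in the longest chain ending at a point is a clock with exactly this range, but it is discontinuous.

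We call $\Pi$ *regular* if it satisfies two conditions.

- $N(\delta)$ is finite for each $\delta>0$ and tends to infinity as $\delta\to0$.
- For every $\varepsilon>0$ there are $t>1$ and $A<\infty$ such that, for all small $\delta$, some $\delta$-clock is $(A/\delta)$-Lipschitz for $d$ and has range at most $(1+\varepsilon)N(t\delta)$.

The second condition says that the longest chain is stable under small changes in strength and small gaps. It concerns only the geometry of $\Pi$. Define
$$\delta_n=\inf\big\{\delta>0:\ N(\delta)\le e^{n\delta^2/16}\big\}.$$

**Theorem 3 (Chain law).**

1. *If $\Pi$ contains no uninformative experiment, and $N\le\infty$ is the supremum of the number of links in a chain, then $V_n\to v_N$.*
2. *If $\Pi$ has full support and is regular, then*
$$W_n\ \sim\ \bar V-v_{N(\delta_n)}\ \sim\ \frac{\kappa\pi^2}{N(\delta_n)^2}.$$

*Proof.* See Appendix A.4.

By Part 1, when signals are known to be informative, limiting regret takes one of a discrete list of values. A single integer selects the value, whatever the shape of $\Pi$.

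Part 2 allows very different rates. For example, take binary signals with
$$(\pi_0,\pi_1)=(\tfrac12+x,\tfrac12+y),\qquad 0\le2x\le y\le\tfrac14 .$$
This set is convex and has only one uninformative experiment. Repeated doubling gives $N(\delta)\ge\log_2(1/\delta)-O(1)$. For small $c>0$, the function $\log_2\max(x,c\delta)$, extended as a constant outside $[0,1/4]$, is an $O(1/\delta)$-Lipschitz $\delta$-clock with range $\log_2(1/\delta)+O(1)$. So the set is regular, and $W_n\sim4\kappa\pi^2/(\log_2n)^2$.

Ambiguity sets defined by an order are always regular, in the following sense. Let $X\subset\mathbb R^m$ be compact and convex with nonempty interior. Let $x\mapsto p_x$ be a $C^1$, bi-Lipschitz map from $X$ to full-support distributions. Let $\mathcal C\ne\{0\}$ be a closed convex cone containing no line.

**Theorem 4 (Ordered families).** *Let $\Pi=\{(p_x,p_y):x,y\in X,\ y-x\in\mathcal C\}$, and let $L$ be the supremum of the total strength of a chain. Then $0<L<\infty$, $\Pi$ is regular, and*
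$$W_n\sim\frac{8\kappa\pi^2}{L^2}\,\frac{\log n}{n}.$$
*Under any equilibrium strategies, $|\boldsymbol\pi|/\delta_n^*\to1$ in probability.*

*Proof.* See Appendix A.5.

This covers, for instance, first-order stochastic dominance with signal probabilities bounded below. In a one-parameter family, $L$ is the Fisher length of the parameter interval. In particular, enlarging CLL's model to include all pairs $\frac12-b\le\pi_0\le\pi_1\le\frac12+b$ forces $W_n=O(\log n/n)$, however small $b>0$ is.

### 4.3 Anchored Ambiguity and the Limit Game

In this subsection the state space $\Theta$ is any finite set with at least two elements, and the prior has full support. The function $G=-H$ is continuous and strictly convex on $\Delta(\Theta)$, differentiable in the interior, and zero at the vertices. We put $V_n=\max\Phi_n$, which is the minimax regret when the DM may randomize. All signal distributions lie in $\Delta_0=\{p:\min_sp(s)\ge\underline p\}$ for some $\underline p>0$.

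Fix $c>0$. A point $z\in\Delta_0$ is an *anchor* of $\boldsymbol\pi\in\Pi$ if
$$\|\pi_\theta-\pi'_{\theta'}\|\ge c\,\|\pi_\theta-z\|\qquad\text{for all }\boldsymbol\pi'\in\Pi\text{ and }\theta\ne\theta'.\tag{2}$$
So the distributions of $\boldsymbol\pi$ can be mistaken for those of another state only near $z$. We call $\Pi$ *anchored* if, for some $c$, every experiment has an anchor. It is *strongly anchored* if (2) holds with $\operatorname{diam}\boldsymbol\pi=\max_{\theta,\theta'}\|\pi_\theta-\pi_{\theta'}\|$ in place of $\|\pi_\theta-z\|$. In that case each $\pi_\theta$ is an anchor of $\boldsymbol\pi$.

Let $\mathcal U=\{h\in\mathbb R^k:\sum_sh_s=0\}$, and let $\bar{\mathcal U}=\mathcal U\cup\{\infty\}$ be its one-point compactification. Given $p\in\Delta_0$ and a compact $\mathcal T\subset\bar{\mathcal U}^\Theta$, the *Gaussian game* $(p,\mathcal T)$ is as follows. Nature picks $h\in\mathcal T$, which the Oracle knows. In state $\theta$, the DM and the Oracle see
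$$Z\sim\mathcal N\big(h_\theta,\ \operatorname{diag}(p)-pp^\top\big),$$
or learn the state if $h_\theta=\infty$. Define $J_p$ and $\Phi_p$ as before, and let $\mathcal V(p,\mathcal T)=\sup\Phi_p$.

This game is *tangent* to $\Pi$ if, along some sequence of sample sizes, for some $x_n\to p$ in $\Delta_0$ and some $R<\infty$, the sets
$$\big\{\sqrt n(\pi_\theta-x_n)_\theta:\ \boldsymbol\pi\text{ has an anchor within }R/\sqrt n\text{ of }x_n\big\}$$
converge to $\mathcal T$ in the Hausdorff metric.

**Theorem 5 (Limit game).** *Let $\Pi$ be anchored.*

1. *$\limsup V_n$ is the supremum of $\mathcal V(p,\mathcal T)$ over tangent games. With two states it is less than $\bar V$. If $\Pi$ is semialgebraic, $V_n$ converges.*
2. *Suppose $\Pi$ is convex, contains $(p,\dots,p)$ and some other experiment, and $p$ anchors every experiment. Let $\mathcal T$ be the closure of the cone generated by $\Pi-(p,\dots,p)$. Then $V_n\to\mathcal V(p,\mathcal T)>0$. All maximizers of $\Phi_p$ induce the same posterior $a^*(Z)$. The posterior under any equilibrium strategies differs from $a^*(\sqrt n(\hat p-p))$ by $o(1)$, uniformly where $\sqrt n(\hat p-p)$ is bounded.*
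3. *If $\Pi$ is strongly anchored and $\liminf V_n>0$, then under any equilibrium strategies $\sqrt n\operatorname{diam}\boldsymbol\pi$ is tight, and no subsequence converges to zero in probability.*

*Proof.* See Appendix A.6.

Part 3 is an in-probability version of the rate asserted in CLL's general theorem. Their ordering condition says that $D_{KL}(\pi'_{\theta'}\|\pi_{\theta'})\le D_{KL}(\pi'_{\theta'}\|\pi_\theta)$ for $\theta\ne\theta'$ and all $\boldsymbol\pi,\boldsymbol\pi'\in\Pi$. Under full support this gives $\|\pi'_{\theta'}-\pi_{\theta'}\|\le C\|\pi'_{\theta'}-\pi_\theta\|$, and the triangle inequality then gives strong anchoring.

That regret stays positive needs a further hypothesis, such as the convexity in Part 2. A set made of one uninformative and one informative symmetric experiment satisfies CLL's condition, yet its regret vanishes.

### 4.4 Implications for Binary Signals

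**Corollary 1.** *Take two states and binary signals. Let $\Pi$ be convex, have full support, and contain an informative experiment. Exactly one of the following holds.*

1. *$\Pi$ has no uninformative experiment. Its longest chain has $N<\infty$ links, and $V_n\to v_N$.*
2. *$\Pi$ has an uninformative experiment and no chain of three informative links. Then Theorem 5(2) applies, and the limit of $V_n$ lies in $(0,\bar V)$.*
3. *$\Pi$ has an uninformative experiment and a chain of three informative links. Then $V_n\to\bar V$.*

*Proof.* See Appendix A.7.

## 5 Related Literature

### 5.1 Robust Learning and Aggregation

The game, the Bregman criterion and the limit game for symmetric binary signals are due to CLL. Their work departs from maxmin models of learning such as Epstein and Schneider (2007).

The closest precedent for our negative results is Arieli, Babichenko and Smorodinsky (2018, Theorem 4). They show that an aggregator who sees the forecasts of $n$ conditionally i.i.d. experts, but not their prior, has regret at least $1/4-3\sqrt{\log n/n}$. The idea of hiding the state along a sequence of overlapping information structures comes from that work and from the guessing game of Cover (1987); see also Gnedin (2016). We show that this obstruction is the only one in CLL's game, and we obtain matching bounds with exact constants.

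Acemoglu, Chernozhukov and Yildiz (2016) show that Bayesian agreement is fragile to uncertainty about signal distributions. Arieli, Babichenko, Talgam-Cohen and Zabarnyi (2023) study regret when marginals are known and correlation is not.

### 5.2 Asymptotic Statistics

Several of our tools are borrowed. The sine-squared prior and the equation $f'=\omega^2+f^2$ are familiar from second-order minimax estimation (Levit, 1980; Bickel, 1981). The tilting argument in Lemma 1 is that of Shannon, Gallager and Berlekamp (1967). The deconvolution in Theorem 2 follows the idea of Wiener's Tauberian theorem. Clocks are Lyapunov or time functions, and their construction by penalizing gaps has antecedents in dynamics (Fathi and Pageault, 2015; Bernard and Suhr, 2018).

Theorem 5 uses local asymptotic normality and tangent cones (Chernoff, 1954; van der Vaart, 1998). Its additional step shows that the global game reduces to local ones. Yang and Wu (2026) prove a reduction of this kind for a different problem, estimation near non-identification.

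## 6 Conclusion

Robust learning depends on whether evidence for one state under one experiment can be evidence for the other state under another, and on how often this confusion can be repeated. Knowing the direction of the evidence does not limit the repetition. Knowing what neutral evidence looks like can, and a Gaussian limit game then describes robust beliefs.

Two questions remain. Some ambiguity sets contain uninformative experiments but are neither anchored nor regular. For these, Theorem 2 decides whether data are worthless under full support, but we have no general formula for the regret. We also have no chain law for three or more states.

## Appendix A: Proofs

Positive constants $c,C$ may change from line to line, except for the anchoring constant in A.6. For a function $T$ and an experiment $\boldsymbol\pi$, write $\Delta T=T(\pi_1)-T(\pi_0)$. Our assumptions on $G$ imply
$$c(q-\mu)^2\le B_G(q\|\mu)\le C(q-\mu)^2\qquad\text{on }[0,1].$$

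### A.1 Preliminary Lemmas

**Lemma 1 (The Oracle's loss).** *Let $\rho=\cos(|\boldsymbol\pi|/2)$. The constants below do not depend on $\boldsymbol\pi$.*

*(i) $c\rho^{2n}\le J_n(\boldsymbol\pi)\le Ce^{-n|\boldsymbol\pi|^2/8}$.*

*(ii) Suppose $\pi_0,\pi_1$ have full support and $|\boldsymbol\pi|\le1$. Put*
$$\lambda_s=\log\frac{\pi_1(s)}{\pi_0(s)},\qquad e_s=\big(\sqrt{\pi_1(s)}-\sqrt{\pi_0(s)}\big)^2,\qquad \Xi=\sum_s\min(1,|\lambda_s|)\,e_s .$$
*Then*
$$J_n(\boldsymbol\pi)\ge c\exp\Big\{-\frac{n|\boldsymbol\pi|^2}8-C\big(n\Xi+n|\boldsymbol\pi|^4+\sqrt n\,|\boldsymbol\pi|\big)\Big\}.$$

Note that $\Xi=O(|\boldsymbol\pi|^3)$ on a full-support $\Pi$.

*Proof.* Let $P_\theta=\pi_\theta^{\otimes n}$. Concavity gives $H(q)\ge c\min(q,1-q)$. Together with the upper bound on $H$,
$$c\sum\min(P_0,P_1)\le J_n(\boldsymbol\pi)\le C\sum\sqrt{P_0P_1}=C\rho^n .$$
Cauchy–Schwarz gives $\rho^{2n}\le2\sum\min(P_0,P_1)$, and $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$. This proves (i).

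For (ii), let $r=\sqrt{\pi_0\pi_1}/\rho$. Then $\min(P_0,P_1)=\rho^nr^{\otimes n}\exp(-\frac12|\sum_i\lambda_{s_i}|)$. By Jensen's inequality,
$$\sum\min(P_0,P_1)\ge\rho^n\exp\Big(-\tfrac n2|\mathbb E_r\lambda|-\tfrac12\sqrt{n\,\mathbb E_r\lambda^2}\Big).$$
Since $e_s=4\rho\,r(s)\sinh^2(\lambda_s/4)$, we have $\rho\,\mathbb E_r\lambda^2\le4\sum e_s\le|\boldsymbol\pi|^2$. Since $\pi_1-\pi_0$ sums to zero, $\mathbb E_r\sinh(\lambda/2)=0$. The inequality
$$|\lambda-2\sinh(\lambda/2)|\le C\min(1,|\lambda|)\sinh^2(\lambda/4)$$
therefore gives $|\mathbb E_r\lambda|\le C\Xi$. Finally, $-\log\rho=|\boldsymbol\pi|^2/8+O(|\boldsymbol\pi|^4)$. ∎

**Lemma 2 (Nature's guarantee).** *If $\Pi$ has a chain of $N$ links of strength at least $\delta$, then $V_n\ge v_N-Ce^{-n\delta^2/8}$. Moreover, $\bar V-v_N\le(\kappa\pi^2+o(1))/N^2$ as $N\to\infty$.*

*Proof.* Give link $j$ probability $w_j$, and put $w_0=w_{N+1}=0$. For $0\le j\le N$, let
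$$m_j=\mu w_j+(1-\mu)w_{j+1},\qquad q_j=\mu w_j/m_j,$$
omitting terms with $m_j=0$. By (1), every rule $a$ satisfies
$$\sum_{j=1}^Nw_j\big[\mu\mathbb E_{p^j}\ell_1(a)+(1-\mu)\mathbb E_{p^{j-1}}\ell_0(a)\big]=\sum_{j=0}^Nm_j\big[H(q_j)+\mathbb E_{p^j}B_G(q_j\|a)\big].\tag{3}$$
The same identity and the minimax theorem give $v_N=\max_w\sum m_jH(q_j)$. The first claim now follows from (3) and Lemma 1(i).

For the second, take $w_j=\frac2{N+1}\sin^2\frac{\pi j}{N+1}$. We have
$$\bar V-\sum_j m_jH(q_j)=\sum_j m_jB_G(q_j\|\mu),\qquad q_j-\mu=\mu(1-\mu)\frac{w_j-w_{j+1}}{m_j}.$$
Each summand on the right is at most $C(\sqrt{w_j}-\sqrt{w_{j+1}})^2=O(N^{-3})$. If $j/N\to x\in(0,1)$, then $N^3$ times the summand tends to $2\kappa\pi^2\cos^2(\pi x)$. Dominated convergence shows that the sum is $(\kappa\pi^2+o(1))/N^2$. ∎

The values quoted in Section 2.3 follow from explicit saddle points. For MSE and $N=2$, take $w=(\frac12,\frac12)$ and beliefs $(0,\frac12,1)$. For the logarithmic score, put $\phi=\pi/(N+2)$ and take $w_j\propto\sin(j\phi)\sin((j+1)\phi)$. Then $q_j(1-q_{j-1})=1/(4\cos^2\phi)$ on every link.

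**Lemma 3 (The DM's guarantee).** *Fix $\omega\in(0,\pi)$ and $A\ge0$. Let $T_n:\Delta(S)\to[-\Lambda_n/2,\Lambda_n/2]$ have Lipschitz constant $o(\sqrt n)$ for $d$, where $\Lambda_n\to\infty$. There are rules $a_n$ and a constant $C=C(\omega,A)$ such that, for large $n$ and uniformly over all experiments,*
$$\Lambda_n^2\big(\bar V-R_n(a_n,\boldsymbol\pi)\big)\ \ge\ \begin{cases}\kappa\omega^2\,\Delta T_n-o(1)&\text{if }\Delta T_n\ge1,\\ \Lambda_n^2J_n(\boldsymbol\pi)-C&\text{if }\Delta T_n\ge-A.\end{cases}$$
*Also, $\bar V-v_N\ge(\kappa\pi^2-o(1))/N^2$.*

*Proof.* Let $u(a)=\mu[\ell_1(\mu)-\ell_1(a)]$. By (1) with $q=\mu$,
$$\bar V-R_n(a,\boldsymbol\pi)=\mathbb E_{\pi_1}u(a)-\mathbb E_{\pi_0}u(a)-\mathbb E_{\pi_0}B_G(\mu\|a)+J_n(\boldsymbol\pi).$$
Here $u(\mu)=0$ and $u'(\mu)=\mu(1-\mu)G''(\mu)>0$. So $B_G(\mu\|a)\sim u(a)^2/\kappa$ as $a\to\mu$.

Let $f(t)=\omega\tan(\omega t)$ on $[-\frac12,\frac12]$. It is smooth and bounded, with $f'=\omega^2+f^2$. Dropping the subscript on $T$ and $\Lambda$, define $a_n$ for large $n$ by
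$$u\big(a_n(\hat p)\big)=\frac\kappa\Lambda\,f\Big(\frac{T(\hat p)}\Lambda\Big).$$
For every $p$ and $s$, $\mathbb E_p(\sqrt{\hat p(s)}-\sqrt{p(s)})^2\le1/n$. Hence $\mathbb E_pd(\hat p,p)=O(n^{-1/2})$ and $\mathbb E_p|T(\hat p)-T(p)|=o(1)$, uniformly in $p$. With $t_\theta=T(\pi_\theta)/\Lambda$, we obtain
$$\Lambda^2(\bar V-R_n)=\kappa\big[\Lambda\big(f(t_1)-f(t_0)\big)-f(t_0)^2\big]+\Lambda^2J_n(\boldsymbol\pi)+o(1).$$
The second bound follows because $f$ is increasing, bounded and Lipschitz. If $\Delta T\ge1$, split the increment of $f$ at $t_0+1/\Lambda$. After multiplication by $\Lambda$, the first piece is $\omega^2+f(t_0)^2+O(1/\Lambda)$ and the second is at least $\omega^2(\Delta T-1)$. This proves the first bound.

For $v_N$, apply the same computation, without sampling error or $J_n$, to the beliefs given by $u(a_j)=\kappa f(j/N-\frac12)/N$. Then let $\omega\uparrow\pi$. ∎

**Lemma 4.** *Let $L>0$ and suppose $\liminf_{\delta\to0}\delta N(\delta)\ge L$. Suppose that for every small $\zeta>0$ there is a $d$-Lipschitz function $\tau$ on $\Delta(S)$, with range at most $L+\zeta$, such that:*

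*(a) $\Delta\tau\ge|\boldsymbol\pi|$ on $\Pi$;*

*(b) for large $n$ and $\delta=(1-\zeta)\delta_n^*$, every $\boldsymbol\pi\in\Pi$ with $|\boldsymbol\pi|<\delta$ and $\Delta\tau<2\delta$ has $J_n(\boldsymbol\pi)\ge n^{-1+\zeta}$.*

*Then $W_n\sim\kappa(\pi\delta_n^*/L)^2$, and $|\boldsymbol\pi|/\delta_n^*\to1$ in probability under any equilibrium strategies.*

*Proof.* Apply Lemma 2 with links of strength at least $(1+\zeta)\delta_n^*$. The Oracle's term is $O(n^{-(1+\zeta)^2})$, which is negligible. Letting $\zeta\to0$ gives $W_n\le(1+o(1))\kappa(\pi\delta_n^*/L)^2$.

Next apply Lemma 3 to a centered version of $\tau/\delta$, with $\Lambda=(L+\zeta)/\delta$ and $\omega=\pi-\zeta$. Let $g(\boldsymbol\pi)=|\boldsymbol\pi|/\delta$ if $|\boldsymbol\pi|\ge\delta$, and $g(\boldsymbol\pi)=2$ otherwise. Since $\Lambda^2n^{-1+\zeta}\to\infty$, conditions (a) and (b) give
$$\Lambda^2\big(\bar V-R_n(a_n,\boldsymbol\pi)\big)\ge\kappa\omega^2g(\boldsymbol\pi)-o(1)\qquad\text{on }\Pi .$$
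As $g\ge1$, letting $\zeta\to0$ gives the matching lower bound on $W_n$.

In equilibrium, $\int(\bar V-R_n(a_n,\boldsymbol\pi))\,d\sigma_n\le W_n$. Hence $\limsup\int(g-1)\,d\sigma_n=O(\zeta)$. If $\zeta<\eta<1$ and $|\boldsymbol\pi|/\delta_n^*$ differs from 1 by more than $\eta$, then $g-1\ge\eta$. Apply Markov's inequality and let $\zeta\to0$. ∎

### A.2 Proof of Theorem 1

For Parts 1 and 2, we verify the hypotheses of Lemma 4 with $L=(k-1)\pi$.

**Step 1: Chains.** The distributions supported on $\{j,j+1\}$ form an arc of length $\pi$. Two points of this arc form an experiment in $\Pi$ whenever the second puts more mass on $j+1$. Cutting each arc into equal pieces gives $N(\delta)\ge(k-1)\lfloor\pi/\delta\rfloor$.

**Step 2: The clock.** Let $U_j(p)=\sum_{s>j}p(s)$ for $1\le j<k$. For constants $M,\eta>0$ chosen below, put $\tau=\tau_0+M\chi$, where
$$\tau_0=\sum_j\arcsin(2U_j-1),\qquad \chi=\sum_j\Big[\sqrt{\min(U_j,\eta)}-\sqrt{\min(1-U_j,\eta)}\Big].$$
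Merging signals cannot increase $d$, so each summand is $d$-Lipschitz. The range of $\tau$ is at most $(k-1)(\pi+2M\sqrt\eta)$.

By continuity, it suffices to check (a) and (b) for full-support experiments. For such an experiment,
$$\lambda_s=\text{const}+\sum_jc_j\mathbf 1_{\{s>j\}},\qquad c_j\ge0 .$$
Consider the path $p_t\propto\pi_0e^{t\lambda}$, $t\in[0,1]$. Its Fisher speed is the standard deviation of $\lambda$ under $p_t$, which is at most $\sum_jc_j\sqrt{U_j(1-U_j)}$. The indicators have nonnegative covariances, so
$$\dot U_j=\operatorname{Cov}_{p_t}(\lambda,\mathbf 1_{\{s>j\}})\ge c_jU_j(1-U_j).$$
Thus $\dot\tau_0=\sum_j\dot U_j/\sqrt{U_j(1-U_j)}$ is at least the speed, and $\Delta\tau_0\ge|\boldsymbol\pi|$. Every term of $\chi$ is nondecreasing along the path. This proves (a).

**Step 3: Weak experiments.** Suppose $|\boldsymbol\pi|<\delta$ and $\Delta\tau<2\delta$, so that $\Delta\chi\le2\delta/M$. Fix $\varepsilon\in(0,1)$. Signals with $|\lambda_s|\le\varepsilon$ contribute at most $\varepsilon\delta^2$ to $\Xi$.

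Signals with $\lambda_s>\varepsilon$, if there are any, form a tail $\{s>j\}$ with $j\ge1$. Its masses $U^\theta=U_j(\pi_\theta)$ satisfy $U^1\ge e^\varepsilon U^0$. With $C_\varepsilon=(1-e^{-\varepsilon/2})^{-2}$,
$$\sum_{s>j}e_s\le U^1\le C_\varepsilon\big(\sqrt{U^1}-\sqrt{U^0}\big)^2 .$$
The right side is at most $C_\varepsilon\delta^2$, which is below $\eta$ for large $n$. The truncation in $\chi$ is then inactive for this tail, so $\sqrt{U^1}-\sqrt{U^0}\le2\delta/M$. The signals with $\lambda_s<-\varepsilon$ are treated symmetrically. Hence
$$\Xi\le(\varepsilon+8C_\varepsilon/M^2)\,\delta^2 .$$
We have $n\delta^2/8=(1-\zeta)^2\log n$ and $(1-\zeta)^2<1-\zeta$. Choosing $\varepsilon$ small and then $M$ large, Lemma 1(ii) gives (b). Finally, choose $\eta$ so that the range of $\tau$ is at most $L+\zeta$.

**Step 4: Part 3.** Fix a full-support $p$ and an even $N\ge2$. The distributions $p^j(s)\propto p(s)e^{(j-N/2)s}$ form a chain of informative links with $p^{N/2}=p$. Use (3) with the sine-squared weights of Lemma 2, for which $q_{N/2}=\mu$ and $m_{N/2}\ge1/(N+1)$.

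The Oracle's loss vanishes on each link, so the left side of (3) is at most $\bar V+o(1)$. Also $\sum m_jH(q_j)\ge\bar V-C/N^2$. Therefore $\limsup\mathbb E_pB_G(\mu\|a_n)\le C/N$. Let $N\to\infty$. ∎

### A.3 Proof of Theorem 2

For a strategy $\sigma$, let $D(\sigma)$ be the total variation distance between the laws of the sample in the two states, and let $q_\sigma$ be the posterior. Then
$$\bar V-J_n(\sigma)=\mathbb E\,B_G(q_\sigma\|\mu),\qquad \mathbb E|q_\sigma-\mu|=2\mu(1-\mu)D(\sigma).$$
So $\bar V-J_n(\sigma)$ lies between $cD(\sigma)^2$ and $CD(\sigma)$. Consequently $W_n\to0$ if and only if some finitely supported $\sigma_n$ satisfy
$$D(\sigma_n)\to0,\qquad\int J_n(\boldsymbol\pi)\,d\sigma_n\to0.\tag{4}$$

**Sufficiency.** Let $\sigma$ be uniform on the $N$ experiments. Distributions at distance at most $\varepsilon/\sqrt n$ have $n$-fold products within $\varepsilon$ in total variation. So $D(\sigma)\le1/N+\varepsilon$. By Lemma 1(i), the Oracle's loss is at most $Ce^{-1/(8\varepsilon^2)}$. Both bounds can be made arbitrarily small.

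**Necessity.** Assume (4). Identify distributions with their first $k-1$ coordinates, and let $\Sigma_x$ be the covariance matrix of $\hat p$ for one draw from $x$.

*Step 1: Deconvolution.* Fix $\eta>0$. Choose a real, even Schwartz function $\psi$ such that $\int\psi=1$, $\int|\psi(u)|\,\|u\|\,du\le\eta$, and the Fourier transform $\hat\psi$ has compact support. Define $\psi_x$ by
$$\hat\psi_x(\xi)=\hat\psi(\xi)\,e^{\xi^\top\Sigma_x\xi/2},$$
so that $\psi_x*\mathcal N(0,\Sigma_x)=\psi$. These transforms are smooth in $(x,\xi)$ and have a common compact support. Hence $x\mapsto\psi_x$ is Lipschitz into $L^1$, and the derivatives of $\psi_x$ up to order three are bounded in $L^1$ uniformly in $x$.

Given a 1-Lipschitz $F:\mathbb R^{k-1}\to[0,1]$, consider the statistic $g(\hat p)=(F*\psi_{\hat p})(\sqrt n\,\hat p)$. It is bounded by a constant $M_\eta$. Under $x$, replacing $\psi_{\hat p}$ by $\psi_x$ changes its mean by $O(n^{-1/2})$.

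Now replace $\sqrt n(\hat p-x)$ by a $\mathcal N(0,\Sigma_x)$ vector. By Lindeberg's replacement bound, this changes the mean of a function with bounded third derivatives by $O(n^{-1/2})$. The resulting mean is $(F*\psi)(\sqrt nx)$. So, uniformly in $F$ and $x$,
$$|\mathbb E_xg-F(\sqrt nx)|\le\eta+O(n^{-1/2}).$$
It follows that
$$\sup_F\Big|\int\big[F(\sqrt n\pi_1)-F(\sqrt n\pi_0)\big]d\sigma_n\Big|\le2\eta+2M_\eta D(\sigma_n)+O(n^{-1/2}).$$
Since $\eta$ is arbitrary, the supremum tends to zero.

*Step 2: Coupling.* By Kantorovich–Rubinstein duality, the least expected distance under a coupling of two laws equals the largest difference of their means over 1-Lipschitz functions. Apply this to the laws of $\pi_1$ and $\pi_0$, with the metric $\min(1,\sqrt n\|x-y\|)$. We obtain a pair $(\boldsymbol\pi,\boldsymbol\pi')$ with both marginals $\sigma_n$ such that $\sqrt n\,d(\pi_1,\pi_0')\to0$ in probability.

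Use this pair as the transition law of a stationary Markov chain $\boldsymbol\pi^1,\dots,\boldsymbol\pi^N$. By (4) and the lower bound in Lemma 1(i), $\sqrt n\,|\boldsymbol\pi^j|\to\infty$ in probability. A union bound shows that all the required inequalities hold with probability tending to one. ∎

### A.4 Proof of Theorem 3

**Part 1.** By compactness, strengths are bounded away from zero. Lemma 2 gives $\liminf V_n\ge v_N$, which settles the case $N=\infty$.

Suppose $N<\infty$. Let $\Pi^\varepsilon$ consist of the pairs whose coordinates are within distance $\varepsilon$ of those of some member of $\Pi$. For small $\varepsilon$, $\Pi^\varepsilon$ has no chain of $N+1$ links, since a limit of such chains would be a chain in $\Pi$. Let $i(p)\in\{0,\dots,N\}$ be the number of links in the longest $\Pi^\varepsilon$-chain ending at $p$.

Take nearly optimal $a_0,\dots,a_N$ in the definition of $v_N$. Replacing $a_j$ by $\min_{l\ge j}a_l$ does not increase the maximum, so we may assume that they are nondecreasing. The DM reports $a_{i(\hat p)}$.

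Given $\boldsymbol\pi\in\Pi$, let $j$ be the minimum of $i$ on the $\varepsilon$-ball around $\pi_1$. Then $j\ge1$, and $i\le j-1$ on the $\varepsilon$-ball around $\pi_0$. Her expected loss is therefore at most $\mu\ell_1(a_j)+(1-\mu)\ell_0(a_{j-1})+o(1)$, uniformly on $\Pi$. Hence $\limsup V_n\le v_N$.

**Part 2.** The first regularity condition gives $0<\delta_n\to0$. Fix $\varepsilon$ and take $t,A$ from the second. Put
$$\delta^-=\delta_n/\sqrt t,\qquad\delta^+=\sqrt t\,\delta_n,\qquad\Lambda=(1+\varepsilon)N(\delta^+).$$
For large $n$ there is an $(A/\delta^-)$-Lipschitz $\delta^-$-clock $T$ with values in $[-\Lambda/2,\Lambda/2]$. Its range is at least $N(\delta^-)$. By monotonicity of $N$ and the definition of $\delta_n$, both $N(\delta_n)$ and $e^{n\delta_n^2/16}$ lie between $N(\delta^+)$ and $N(\delta^-)\le\Lambda$. In particular, $n\delta_n^2\to\infty$.

For Nature, Lemma 2 gives
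$$W_n\le\frac{\kappa\pi^2+o(1)}{N(\delta^+)^2}+Ce^{-tn\delta_n^2/8}.$$
The last term is negligible because $t>1$.

For the DM, the Lipschitz constant of $T$ is $o(\sqrt n)$, so Lemma 3 applies. If $|\boldsymbol\pi|\ge\delta^-$, then $\Delta T\ge1$. Otherwise $\Delta T\ge-A$, and Lemma 1(ii) gives
$$\Lambda^2J_n(\boldsymbol\pi)\ge c\exp\Big\{\frac{n\delta_n^2}8\Big(1-\frac1t-o(1)\Big)\Big\}\to\infty .$$
So $W_n\ge(\kappa\omega^2-o(1))/\Lambda^2$. Let $\omega\uparrow\pi$ and $\varepsilon\downarrow0$. ∎

### A.5 Proof of Theorem 4

For a list $\boldsymbol\pi^1,\dots,\boldsymbol\pi^l$ in $\Pi$, let $s=\sum_j|\boldsymbol\pi^j|$ be its total strength and $g=\sum_jd(\pi_1^j,\pi_0^{j+1})$ its total gap. Since $\mathcal C$ is closed and contains no line, some linear functional $\phi$ satisfies $\phi(v)\ge\|v\|$ on $\mathcal C$. The parameter increments $v_j\in\mathcal C$ of the list obey $\|\sum v_j\|\le\operatorname{diam}X+Cg$. Hence
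$$s\le C\sum_j\|v_j\|\le C\phi\Big(\sum_jv_j\Big)\le C(1+g).\tag{5}$$
Taking $g=0$ gives $L<\infty$. Since $X$ has an interior point and $\mathcal C\ne\{0\}$, $L>0$.

**Step 1: $N(\delta)\sim L/\delta$.** Clearly $N(\delta)\le L/\delta$. Conversely, take a chain with $l$ links and total strength $s$, and join its parameters by segments. Mark the starting point. From each mark, follow the path to the first point at Fisher distance $\delta$, and mark that point.

Since $\mathcal C$ is a convex cone, the marks form a chain. Every point of the path is within $\delta$ of the latest mark. So a segment containing $i$ new marks has strength at most $(i+2)\delta$. Summing gives $s\le(N(\delta)+2l)\delta$. Let $\delta\to0$ and then $s\uparrow L$.

**Step 2: The clock.** For $A>0$, define
$$\tau_A(q)=\max\Big\{0,\ \sup_{\text{lists}}\big[s-Ag-A\,d(\pi_1^l,q)\big]\Big\}.$$
By (5), this is finite for large $A$. It is $A$-Lipschitz. Appending $\boldsymbol\pi$ to a list, or using the list consisting of $\boldsymbol\pi$ alone, shows that $\Delta\tau_A\ge|\boldsymbol\pi|$.

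We claim that $\sup\tau_A\le L+o(1)$ as $A\to\infty$. Only lists with $s\ge Ag$ matter, and (5) gives $g=O(1/A)$ for these. Translate the successive parameter pairs so as to close all gaps. Each moves by $O(1/A)$. Then contract toward a fixed interior point of $X$ by a factor $1-O(1/A)$, so that all points lie in $X$. The increments remain in $\mathcal C$, so the result is a chain.

Each pair has moved by $O(1/A)$, and its increment has been multiplied by $1-O(1/A)$. The map $x\mapsto\sqrt{p_x}$ is bi-Lipschitz with a uniformly continuous derivative. So each strength changes by a factor $1+o(1)$, uniformly over links. Hence $s\le(1+o(1))L$, which proves the claim.

The functions $\tau_A/\delta$ are $\delta$-clocks, so Steps 1 and 2 prove regularity. They also give the hypotheses of Lemma 4, since (b) follows from Lemma 1(ii) and $\Xi=O(|\boldsymbol\pi|^3)$. ∎

### A.6 Proof of Theorem 5

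Extend $H$ to nonnegative vectors so that it is homogeneous of degree one. The Bayes loss of an observation $Y$ is then $\sum_yH\big((\Pr(\theta,y))_\theta\big)$. Approximating $H$ uniformly by Lipschitz functions on the simplex gives, for every $\eta>0$,
$$|H(u)-H(v)|\le\eta(\|u\|_1+\|v\|_1)+C_\eta\|u-v\|_1 .$$
So there is a function $\nu$, with $\nu(\varepsilon)\to0$ as $\varepsilon\to0$, with the following property. Changing the joint law of $(\theta,Y)$ by $\varepsilon$ in total variation changes the Bayes loss, or its part on any set of observations, by at most $\nu(\varepsilon)$.

**Step 1: Clear samples.** Fix $r>1$. Call a sample *clear* if $\hat p$ is within $r/\sqrt n$ of $\{\pi_\theta:\boldsymbol\pi\in\Pi\}$ for exactly one state, denoted $\hat\theta$. The event $E=\{\|\hat p-\pi_\theta\|\le r/\sqrt n\}$ has probability at least $1-r^{-2}$.

On $E$, a clear sample has $\hat\theta=\theta$. On $E$, a sample that is not clear puts $\pi_\theta$ within $2r/\sqrt n$ of a distribution belonging to another state. By (2), $\hat p$ is then within $r'/\sqrt n$ of every anchor of $\boldsymbol\pi$, where $r'=r(1+2/c)$.

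**Step 2: Local convergence.** Let $x_n\to p$ in $\Delta_0$. Let $\sigma_n$ be supported on experiments with an anchor within $R/\sqrt n$ of $x_n$. Suppose the law of $\sqrt n(\pi_\theta-x_n)_\theta$ converges weakly to $\gamma$ on $\bar{\mathcal U}^\Theta$. We show that $\Phi_n(\sigma_n)\to\Phi_p(\gamma)$.

Put $Z_n=\sqrt n(\hat p-x_n)$ and take $M>R+r'$. On $E$, samples with $\|Z_n\|>M$ are clear and correctly classified. They therefore contribute at most $\nu(r^{-2})$ to $J_n(\sigma_n)$.

On $\|Z_n\|\le M$, the likelihood ratio of $x_n+h/\sqrt n$ to $x_n$ is
$$\exp\big\{n\big[D_{KL}(\hat p\|x_n)-D_{KL}(\hat p\|x_n+h/\sqrt n)\big]\big\}.$$
By Pinsker's inequality it is at most $\exp(CM^2-\|h-Z_n\|^2/2)$. By Taylor's theorem, for bounded $h$ it differs by $o(1)$ from $\mathcal L(h,Z_n)$, where
$$\mathcal L(h,z)=\exp\sum_s\frac{h_sz_s-h_s^2/2}{p(s)},\qquad\mathcal L(\infty,z)=0 .$$
These two facts make the approximation uniform in $h$. So the mixture likelihood ratio in state $\theta$ converges to $\int\mathcal L(h_\theta,z)\,d\gamma$, uniformly on $\|z\|\le M$. Apply the central limit theorem to $Z_n$ under $x_n$, and then let $M$ and $r$ grow. This gives
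$$J_n(\sigma_n)\to\mathbb E\,H\Big(\Big(\mu_\theta\int\mathcal L(h_\theta,Z)\,d\gamma\Big)_\theta\Big)=J_p(\gamma),\tag{6}$$
where $Z\sim\mathcal N(0,\operatorname{diag}(p)-pp^\top)$.

Applied to point masses, (6) shows that the Oracle's losses converge along every convergent sequence of rescaled experiments. They are bounded, so their integrals converge by the extended continuous mapping theorem (van der Vaart, 1998, Theorem 18.11). This proves the claim.

In a tangent game, every $\gamma$ on $\mathcal T$ is a limit of this kind. Hence $\limsup V_n\ge\mathcal V(p,\mathcal T)$. A diagonal argument also shows that $\Phi_p$ is continuous on $\Delta(\mathcal T)$.

**Step 3: Localization.** Take a finitely supported maximizer $\sigma$ of $\Phi_n$, and fix an anchor $z(\boldsymbol\pi)$ for each experiment. Partition $\mathbb R^k$ into cubes of side $b/\sqrt n$. By averaging over shifts of the grid, we can arrange that anchors within $r'/\sqrt n$ of a face have $\sigma$-mass at most $2kr'/b$. Let $Q(\boldsymbol\pi)$ be the cube containing $z(\boldsymbol\pi)$.

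Compare two labels that could be attached to the sample.

- The first is $\hat\theta$ if the sample is clear, and the cube containing $\hat p$ otherwise.
- The second is $\theta$ if the sample is clear, and $Q(\boldsymbol\pi)$ otherwise.

By Step 1, they agree except with probability $r^{-2}+2kr'/b$. The first label adds no information. The second gives a Bayes loss no larger than always revealing $Q(\boldsymbol\pi)$. Therefore
$$V_n\le\sum_Q\sigma(Q)\,\Phi_n\big(\sigma(\cdot\mid Q)\big)+\nu(r^{-2}+2kr'/b).$$
For each $n$, select a cube with the largest $\Phi_n(\sigma(\cdot\mid Q))$, and let $x_n$ be an anchor in it. Start with a subsequence attaining $\limsup V_n$. By compactness, we may assume that $x_n$, the rescaled sets with $R=b\sqrt k$, and the rescaled conditional strategies all converge. By Step 2, $\limsup V_n$ is at most the value of a tangent game plus $\nu(r^{-2}+2kr'/b)$. Let $b\to\infty$ and then $r\to\infty$. This proves the formula in Part 1.

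With two states, consider three experiments as in Theorem 2. By (2), both distributions of the middle one are within $C\varepsilon/\sqrt n$ of its anchor. For small $\varepsilon$ this contradicts the lower bound on its strength. So no subsequence of $W_n$ tends to zero.

**Step 4: Semialgebraic sets.** Fix a tangent game, with constant $R$, and a finitely supported $\gamma$ on $\mathcal T$. Given $\varepsilon>0$, consider the real $t>0$ for which there are $x\in\Delta_0$ within $\varepsilon$ of $p$ and experiments with the following properties. Each has an anchor within $R/t$ of $x$. Their rescalings $t(\pi_\theta-x)_\theta$ are within $\varepsilon$ of the respective atoms of $\gamma$, with norm at least $1/\varepsilon$ at infinite coordinates.

Sets defined by first-order formulas in polynomial inequalities are semialgebraic (Tarski–Seidenberg). So this set of $t$ is a finite union of intervals. It is unbounded, and hence contains a half-line. A diagonal argument makes $\gamma$ a limit as in Step 2 along all $n$, so $\liminf V_n\ge\Phi_p(\gamma)$. Finitely supported measures are dense, so $\liminf V_n\ge\limsup V_n$.

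**Step 5: Part 2.** Take $x_n=p$ and $R=0$. By convexity, the sets $\sqrt n(\Pi-(p,\dots,p))$ increase, and they converge to $\mathcal T$. Step 2 now applies to all strategies. So $V_n\to\mathcal V(p,\mathcal T)$, and every weak limit point of rescaled equilibrium strategies maximizes $\Phi_p$.

The extension of $H$ satisfies $H(u+v)\ge H(u)+H(v)$, with strict inequality unless $u$ and $v$ are proportional. By (2), any experiment other than $(p,\dots,p)$ has two distinct distributions. Mixing its direction $h$ equally with $0$ therefore gives $\Phi_p>0$.

If two maximizers induced different posteriors at some $z$, they would do so on an open set, and their average would be strictly better. So $a^*$ is unique. The uniform convergence of likelihood ratios in Step 2 gives the convergence of beliefs.

**Step 6: Part 3.** Let $\beta$ be the $\sigma_n$-mass of experiments with diameter above $2r/(c\sqrt n)$. On $E$, these produce only clear samples. Clear samples contribute at most $\nu(r^{-2})$ to $J_n(\sigma_n)$. On the other samples, deleting these experiments changes the loss by at most $\nu(r^{-2})$. Since Oracle losses are nonnegative,
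$$V_n\le(1-\beta)V_n+2\nu(r^{-2}).$$
So $\beta\le2\nu(r^{-2})/V_n$, which proves tightness.

Suppose instead that all but $\varepsilon$ of the mass has diameter at most $\varepsilon/\sqrt n$. On those experiments the Oracle loses at least $H(\mu)-\nu(C\varepsilon)$. Since $J_n(\sigma_n)\le H(\mu)$, we get $V_n\le\nu(C\varepsilon)+\varepsilon H(\mu)$. For small $\varepsilon$, this is incompatible with $\liminf V_n>0$. ∎

### A.7 Proof of Corollary 1

If $\Pi$ misses the diagonal, it lies on one side of it at a positive distance. Chains then have boundedly many links, and Theorem 3(1) applies.

Otherwise take $(p,p)\in\Pi$ and write experiments as $(p+x,p+y)$. Suppose some experiment has $xy>0$. Mixing it with an informative one if necessary, we may assume $x\ne y$. The segment joining it to the origin has slope $\lambda>0$ with $\lambda\ne1$. Geometric progressions with ratio $\lambda$ and a small first term give arbitrarily long chains of informative links. By Lemma 2, $V_n\to\bar V$.

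Now suppose $xy\le0$ throughout $\Pi$. If $\Pi$ has nonzero points in both of the corresponding quadrants, convexity confines it to a line with the origin in its relative interior. If this line is not an axis, geometric progressions again give arbitrarily long chains of informative links.

In the remaining cases, $\Pi$ lies in one closed quadrant or on an axis. Then $p$ anchors every experiment, with $c=1$. By (2), the middle link of any three-link chain is uninformative. Parts 1 and 2 of Theorem 5 complete the proof. ∎
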